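\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\te}{\otimes}
\newcommand{\bv}{\mathbf{v}}
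\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Ample stable vector bundles and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the asymptotic ampleness theorem of Huizenga and Kopper from minimal rational surfaces to all smooth complex projective varieties. On a surface, fix a slope $\nu=c_1/\rk$ and a sufficiently large discriminant. We show that ample stable bundles of large rank with these invariants exist if and only if $\nu$ is ample and $\nu\cdot C\geq 1$ for every rational curve $C$, with equality for only finitely many $C$. The same condition produces ample stable bundles in every dimension. If the inequalities are strict, then all large multiples of any Chern character of slope $\nu$ are characters of ample bundles. In particular, a variety has no rational curves exactly when it has ample bundles of arbitrarily small slope.
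\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern classes of an ample vector bundle satisfy the inequalities of Fulton and Lazarsfeld \cite{FL}, but it is rarely known which Chern classes actually occur. Huizenga and Kopper \cite[Theorem 4.1]{HK} found that the problem simplifies when a character $\bv$ is replaced by a large multiple. Let $X$ be $\PP^2$ or a Hirzebruch surface $\FF_e$ with its minimal polarization $H$, and let $\bv$ be the character of a stable bundle. They prove that if $c_1(\bv)/\rk(\bv)-H$ is big and nef, then the general semistable sheaf of character $n\bv$ is ample for $n\gg0$. Other existence results concern rank two bundles on the plane \cite{LePotierAmple} and Steiner bundles on projective space \cite{CHS}. Ample stable bundles of rank two also underlie the recent counterexamples to Griffiths' conjecture in \cite{DX,LW}. Here we take up the asymptotic problem with no assumption on the variety.

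\begin{question}\label{q:intro}
Let $X$ be a smooth complex projective variety of dimension $d\geq 2$. For which Chern characters $\bv$ is $n\bv$ the character of an ample bundle, or of an ample stable bundle, for all $n\gg0$?
\end{question}

The answers are phrased in terms of the \emph{slope} and, on a surface, the \emph{discriminant}
\[
\nu(\bv)=\frac{c_1(\bv)}{\rk(\bv)},\qquad \Delta(\bv)=\frac12\nu(\bv)^2-\frac{\ch_2(\bv)}{\rk(\bv)}.
\]
We first describe the condition that rational curves impose on the slope, and then state the existence theorems.

\subsection{Obstructions from rational curves}
An ample bundle on $\PP^1$ has degree at least its rank. Accordingly, we call a rational divisor class $\nu$ \emph{admissible} if it is ample and
\[
\nu\cdot C\geq 1\quad\text{for every rational curve $C\subset X$, with equality for only finitely many $C$.}
\]
Rational curves are allowed to be singular.

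\begin{proposition*}[\ref{prop:obstruction}]
If $V$ is an ample bundle on $X$, then $\nu(V)$ is ample and $\nu(V)\cdot C\geq1$ for every rational curve $C$. If $X$ is a surface and $\Delta(V)\neq0$, then $\nu(V)$ is admissible.
\end{proposition*}

On $\PP^2$ and $\FF_e$, admissibility is exactly the hypothesis of Huizenga and Kopper. On other varieties an admissible class can be much smaller than any ample line bundle. For instance, if $X$ has no rational curves, then every ample rational class is admissible.

\subsection{Asymptotic ampleness on surfaces}
On every surface, admissibility is the only condition on the slope.

\begin{theorem*}[\ref{thm:surface}]
Let $X$ be a smooth projective surface with any polarization $H$, and let $\nu$ be a rational divisor class. The following are equivalent.
\begin{enumerate}
\item The class $\nu$ is admissible.
\item There is a number $\Delta_0$ such that if $\nu(\bv)=\nu$ and $\Delta(\bv)\geq\Delta_0$, then for all $n\gg0$ there is an ample $\mu_H$-stable bundle of character $n\bv$.
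\item There is an ample bundle of slope $\nu$ and nonzero discriminant.
\end{enumerate}
\end{theorem*}

Whenever the moduli space $M_H(n\bv)$ is irreducible, (2) implies that its general member is ample. By Walter's theorem \cite{Walter}, this applies to every birationally ruled surface, provided that $H\cdot(K_X+F)<0$ for the fiber class $F$.

The theorem of Huizenga and Kopper assumes only that $\bv$ is stable, in place of a bound $\Delta\geq\Delta_0$. That formulation does not extend even to all rational surfaces. Example \ref{ex:rational} gives a stable bundle of admissible slope on a blowup of $\PP^1\times\PP^1$ such that no multiple of its character belongs to an ample semistable bundle.

\subsection{Higher dimensions}
If stability is not required, then away from the boundary case the higher Chern classes play no role.

\begin{theorem*}[\ref{thm:allcharacters}]
Let $\bv$ be a Chern character of positive rank on $X$. Suppose that $\nu(\bv)$ is ample and that $\nu(\bv)\cdot C>1$ for every rational curve $C$. Then for all $n\gg0$ there is an ample bundle of character $n\bv$.
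\end{theorem*}

For stable bundles, Theorem \ref{thm:main} extends the implication (1)$\Rightarrow$(2) above to every dimension. It shows that every admissible $\nu$ is the slope of an ample $\mu_H$-stable bundle $V$, and that the higher terms of $\ch(V)/\rk(V)$ can be prescribed up to adding multiples of $\nu^2,\dots,\nu^d$. Together with Proposition \ref{prop:obstruction}, this shows that ample bundles detect the minimal degree of a rational curve.

\begin{corollary}
Let $H$ be an ample divisor on $X$. Then
\[
\inf\{t\in\QQ : tH\text{ is the slope of an ample bundle}\}=\frac{1}{\min\{H\cdot C: C\subset X\text{ a rational curve}\}},
\]
where the right side is $0$ if $X$ has no rational curves. The infimum is unchanged if the bundles are required to be $\mu_H$-stable.
\end{corollary}

Following \cite{HK}, we construct our bundles as quotients by very negative subbundles. There the bundle being divided is a sum of ample line bundles. For small slopes no such line bundle is available, and the bundles we want cannot be globally generated (Remark \ref{rem:gg}). We use instead very general kernels of maps $\OO(q)^{bc}\to\OO(q+p)^c$. They are nef, because they specialize to globally generated syzygy bundles in the pure resolutions of \cite{EFW,ES}. They also restrict to general bundles on curves of low degree. A substitute for Gieseker's Lemma \cite{Gieseker}, valid for general quotients of nef bundles, then shows that only those curves need to be checked.

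\begin{remark}
For stable bundles we do not answer Question \ref{q:intro} completely. We do not determine the smallest $\Delta_0$, so on $\PP^2$ and $\FF_e$ we do not recover the small discriminants treated in \cite{HK}. We also do not know whether $\Delta_0$ can be chosen independently of $\nu$.
\end{remark}

\subsection*{Structure of the paper}
Background is collected in \S\ref{sec:prelim}. The necessary conditions and two counterexamples are in \S\ref{sec:obstructions}. Kernel bundles are studied in \S\ref{sec:kernel}, and the ampleness criterion is proved in \S\ref{sec:quotients}. In \S\ref{sec:cones} we show how to adjust Chern characters. These tools are combined in \S\ref{sec:asymptotic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Numerical invariants and stability}
Throughout, $X$ is a smooth complex projective variety of dimension $d\geq2$. A \emph{Chern character} is an element of the image of $\ch\colon K(X)\to H^*(X,\QQ)$. When we speak of its slope, its rank is assumed positive. For an ample divisor $H$, a bundle $V$ is \emph{$\mu_H$-stable} if $\nu(W)\cdot H^{d-1}<\nu(V)\cdot H^{d-1}$ for all subsheaves $W$ with $0<\rk W<\rk V$. This holds if $V$ is stable on one smooth complete intersection curve of divisors in a very ample system $|aH|$, since $V$ is then stable on the general such curve. We write $V^k$ for a direct sum of $k$ copies of a bundle $V$.

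Curves are integral and projective. A curve $C$ has normalization $\widetilde C$ and dualizing sheaf $\omega_C$, and it is \emph{rational} if $\widetilde C\cong\PP^1$.

\subsection{Ample and nef bundles}
Let $\PP V$ be the bundle of one-dimensional quotients of $V$. Then $V$ is ample or nef if $\OO_{\PP V}(1)$ is. We use the following facts freely.

\begin{proposition}[{\cite[Chapters 1 and 6]{Laz}, \cite{Hartshorne}}]\leavevmode
\begin{enumerate}
\item Ampleness and nefness pass to quotients and direct sums. Pullbacks and exterior powers of nef bundles are nef. The determinant of an ample bundle is ample, as is the tensor product of an ample and a nef bundle.
\item Ampleness is open in proper families. In a family over an irreducible base, if one member is nef, then the very general member is nef.
\item A bundle on a curve $C$ is ample if and only if its pullback to $\widetilde C$ has no nonzero quotient bundle of degree at most $0$.
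\end{enumerate}
\end{proposition}

We also use Bertini's theorem in the following form. If $U^*\te B$ is globally generated and $\rk B-\rk U\geq d$, then a general map $U\to B$ is injective on every fiber.

\subsection{Complete families on curves}
Let $V_t$ be a family of bundles on a curve $C$, parameterized by a smooth variety $T$. Our families have fixed determinant, so we call the family \emph{complete} if for each $t$ the image of the Kodaira--Spencer map contains the traceless part $H^1(C,\sEnd_0V_t)$. The next count is standard; compare \cite[\S15.4]{LePotier} and \cite[\S5]{HK}.

\begin{lemma}\label{lem:curves}
Consider a complete family of rank $r$ and degree $\delta>0$, and let $g$ be the genus of $\widetilde C$.
\begin{enumerate}
\item The locus where $V_t$ is not ample has codimension at least $\delta$ if $g\geq1$, and at least $\delta-r+1$ if $g=0$.
\item If $C$ is smooth and $g\geq2$, then the general $V_t$ is stable.
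\end{enumerate}
\end{lemma}

\begin{proof}
Take a component of the relative Quot scheme of exact sequences of nonzero bundles $0\to S\to V_t|_{\widetilde C}\to Q\to0$. Its tangent space maps into the kernel of $T_tT\to\Ext^1(S,Q)$. The latter map is onto, because both maps
\[
H^1(C,\sEnd_0V_t)\to H^1(\widetilde C,\sEnd_0V_t)\to\Ext^1(S,Q)
\]
are onto. By generic smoothness, the image of the component in $T$ has codimension at least
\[
-\chi(S,Q)=\rk Q\deg S-\rk S\deg Q+(g-1)\rk S\rk Q.
\]
If $\deg Q\leq0$, this is at least $\rk Q\cdot(\delta+(g-1)\rk S)$. If $g\geq2$ and $S$ violates stability, it is positive. There are countably many components, so both claims follow.
\end{proof}

\subsection{Pure resolutions}
The following is the sheaf version of the existence of finite length modules with pure resolutions. The formula for the ranks is due to Herzog and K\"uhl \cite{HerzogKuhl}.

\begin{theorem}[{\cite{EFW}, \cite[Theorem 0.1]{ES}}]\label{thm:pure}
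For any integers $a_0<\dots<a_{N+1}$ there is an exact sequence on $\PP^N$
\[
0\to\OO(-a_{N+1})^{\beta_{N+1}}\to\dots\to\OO(-a_1)^{\beta_1}\to\OO(-a_0)^{\beta_0}\to0,
\]
where $\beta_i=\lambda\prod_{j\neq i}|a_j-a_i|^{-1}$ for some $\lambda>0$.
\end{theorem}

\section{Obstructions to ampleness}\label{sec:obstructions}

We prove the necessary conditions, and then show by example that two hypotheses of our theorems cannot be dropped.

\begin{proposition}\label{prop:obstruction}
If $V$ is an ample bundle on $X$, then $\nu(V)$ is ample and $\nu(V)\cdot C\geq1$ for every rational curve $C$. If $X$ is a surface and $\Delta(V)\neq0$, then $\nu(V)$ is admissible.
\end{proposition}

\begin{proof}
The first statement holds because $\det V$ is ample and an ample bundle on $\PP^1$ is a sum of line bundles of positive degree.

Suppose $X$ is a surface with infinitely many rational curves satisfying $\nu(V)\cdot C=1$. They have bounded degree, so some of them move in a one-parameter family. This gives a smooth projective surface $S$, a fibration $\pi$ from $S$ to a smooth curve with general fiber $\PP^1$, and a generically finite map $f\colon S\to X$ such that $f^*\nu(V)$ has degree $1$ on the fibers. After blowing down, we may assume that $f$ contracts no $(-1)$-curve in a fiber.

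By the first statement, each fiber has exactly one component not contracted by $f$, and that component has multiplicity one. A reducible fiber has anticanonical degree $2$, so it would contain at least two $(-1)$-curves counted with multiplicity. Thus $\pi$ is a $\PP^1$-bundle. On every fiber $f^*V$ is $\OO(1)^{\rk V}$, so $f^*V$ is a twist of a bundle pulled back from the base curve. Therefore $\deg(f)\Delta(V)=\Delta(f^*V)=0$.
\end{proof}

\begin{remark}\label{rem:gg}
If $V$ is ample and globally generated of rank $r$, then $\nu(V)\cdot C\geq1$ for curves $C$ of every genus. Indeed, $r+1$ general sections give a sequence $0\to V^*\to\OO^{r+1}\to\det V\to0$ on $\widetilde C$, whence $r+1\leq h^0(\widetilde C,\det V)\leq\deg V|_C+1$.
\end{remark}

\begin{example}\label{ex:rational}
Stability of $\bv$ cannot replace the bound on the discriminant. Let $F_1,F_2$ be the rulings of $\PP^1\times\PP^1$. Let $X$ be the blowup at $21$ points of a smooth curve of class $F_1+6F_2$, with exceptional curves $E_i$. The strict transform $C$ has $C^2=-9$. Put $H=F_1+F_2-\epsilon\sum E_i$, with $\epsilon>0$ rational and so small that $H-\frac12(F_1+F_2)$ is ample and $K_X\cdot H<0$.

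Let $W$ be the pullback to $X$ of a nonsplit extension of $\OO$ by $\OO(F_1-2F_2)$, so $\nu(W)\cdot H=-\frac12$. A line subsheaf of $W$ that is not contained in $\OO(F_1-2F_2)$ has the form $\OO(-D)$ with $D$ effective. Since the extension does not split, $D$ is not supported on $\bigcup E_i$, and so $D\cdot H>\frac12$. Hence $W$ is $\mu_H$-stable.

Set $A=C+F_1+3F_2$ and $\bv=\ch W(A)$. The class $\nu(\bv)=C+\frac32F_1+2F_2$ has degree $2$ on $C$, degree $1$ on each $E_i$, and degree at least $\frac32$ on every other curve. It is effective, hence ample, and so it is admissible.

Now let $V$ be any $\mu_H$-semistable bundle of character $n\bv$. We have $\chi(V,\OO(A))=n$. Semistability gives $\Ext^2(V,\OO(A))=0$ and $\Hom(V,\OO(A-C))=0$. So there is a map $V\to\OO(A)$ that is nonzero along $C$. As $A\cdot C=0$, the bundle $V$ is not ample.
\end{example}

\begin{example}
In higher dimensions, an ample class with $\nu\cdot C\geq1$ for all curves need not be the slope of any ample bundle. Glue two copies $Z_1,Z_2$ of $\PP^1\times\PP^1$ along $\Sigma=\PP^1$, embedded by $t\mapsto(t,t^2)$ and $t\mapsto(t,t^3)$ respectively. The line bundles $\OO_{Z_1}(2,3)$ and $\OO_{Z_2}(2,2)$ both have degree $8$ on $\Sigma$, so they glue to an ample line bundle on $Z=Z_1\cup Z_2$. Embed $Z$ in $\PP^N$, with $N\geq5$, by its $a$th power.

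Let $X\supset Z$ be a general hypersurface of large degree. A singularity imposes $N-2$ conditions at a point of $Z\setminus\Sigma$ and $N-3$ conditions at a point of $\Sigma$, so $X$ is smooth. The curves of degree less than $2a$ form a bounded family and do not lie in $Z$. The number of conditions that each of them imposes grows uniformly with $\deg X$, so $X$ contains none. Thus $\nu=\frac1{2a}c_1(\OO_X(1))$ has degree at least $1$ on every curve in $X$.

An ample bundle of slope $\nu$ and rank $r$ is $\OO(1)^r$ on each ruling line of $\nu$-degree $1$. It therefore restricts to $\OO(1,1)^r$ on $Z_2$ and to some $\bigoplus\OO(1,a_i)$ on $Z_1$. Comparing the two on $\Sigma$ gives $1+2a_i=4$, which is impossible.
\end{example}

\section{Kernel bundles}\label{sec:kernel}

From now on, $\nu$ is an admissible class. Choose a positive integer $\ell$ and an embedding $X\subset\PP^N$ such that $L=c_1(\OO_X(1))$ equals $\ell\nu$. Degrees of curves are measured by $L$. Let $\Gamma$ be the finite set of rational curves of degree $\ell$ in $X$. All other rational curves in $X$ have degree at least $\ell+1$.

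Given positive integers $p,q,b,c$ with $b\geq3$, let $\bA_c$ be the vector space of $c\times bc$ matrices of forms of degree $p$ on $\PP^N$. A matrix $M\in\bA_c$ defines a map
\[
M\colon\OO_X(q)^{bc}\to\OO_X(q+p)^c.
\]
If this map is surjective, its kernel $B_M$ is a bundle of rank $(b-1)c$ and slope $\alpha L$, where
\begin{equation}\label{eq:alpha}
\alpha=q-\frac{p}{b-1}.
\end{equation}

\begin{lemma}\label{lem:ggkernel}
If $\alpha>0$, then for some $c_0\geq1$ there is a surjective $M\in\bA_{c_0}$ such that $B_M$ is globally generated.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:pure} to $(-q-p,-q,0,t+1,\dots,t+N-1)$. We get a surjection $\OO(q)^{\beta_1}\to\OO(q+p)^{\beta_0}$ whose kernel is a quotient of $\OO^{\beta_2}$, and
\[
\frac{\beta_1}{\beta_0}=\frac{q+p}{q}\prod_{i=1}^{N-1}\frac{t+i+q+p}{t+i+q}.
\]
The condition $\alpha>0$ says that $b>(q+p)/q$, so $\beta_1<b\beta_0$ for $t\gg0$. Take $c_0=\beta_0$ and add $b\beta_0-\beta_1$ zero columns to the matrix. This adds copies of $\OO(q)$ to the kernel.
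\end{proof}

The general kernel behaves quite differently from this special one on curves of low degree.

\begin{proposition}\label{prop:kernel}
Fix a rational number $\alpha>1/(\ell+1)$ and an integer $D$. There are $p,q,b$ satisfying \eqref{eq:alpha} such that the following hold for every $c\geq1$.
\begin{enumerate}
\item For each curve $C\subset X$ of degree at most $D$, the kernels of the maps $M|_C$ form a complete family over a dense open subset of $\bA_c$.
\item If $M\in\bA_c$ is general, then for every curve $C\subset X$ of degree at most $D$ with $C\notin\Gamma$, the map $M|_C$ is surjective with ample kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
The curves of degree at most $D$ in $X$ are parameterized by a scheme $\cH$ of finite type. Let $h\geq0$ bound its dimension, and let $g_0$ bound their arithmetic genera. Choose $b\geq3$ such that $(b-1)\alpha\in\Z$ and
\begin{equation}\label{eq:b}
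(b-1)\min\{1,\ \alpha,\ (\ell+1)\alpha-1\}>h.
\end{equation}
Put $p=(b-1)(q-\alpha)$. Take $q$ so large that $p-(b+2)g_0>h$ and the forms of degree $p$ surject onto $H^0(\OO_C(p))$ for all $C\in\cH$. Fix $C\in\cH$.

\emph{Step 1: Independent forms.} Call forms $f_1,\dots,f_a$ of degree $p$ \emph{independent} if the map
\[
H^0(\omega_C)^a\to H^0(\omega_C(p)),\qquad (w_i)\mapsto\sum f_iw_i,
\]
is injective. The sheaf $\omega_C$ is torsion-free, so a fixed nonzero relation $(w_i)$ imposes at least $h^0(\OO_C(p))>p$ conditions on the forms. Hence for $a\leq b+2$ the dependent tuples have codimension greater than $h$.

\emph{Step 2: A criterion for completeness.} Suppose $M|_C$ is surjective, giving an extension
\[
0\to B\xrightarrow{\ \iota\ }F_1\xrightarrow{\ M\ }F_0\to0
\]
on $C$ with class $\gamma\in\Ext^1(F_0,B)$. Up to sign, the Kodaira--Spencer map is the surjection $\bA_c\to\Hom(F_1,F_0)$ followed by $M'\mapsto\gamma M'\iota$. By Serre duality, $\theta\in\Hom(B,B\te\omega_C)$ annihilates its image if and only if $\iota\theta\gamma=0$ in $\Ext^1(F_0,F_1\te\omega_C)$. In that case $\iota\theta$ extends to a map $\Phi\colon F_1\to F_1\te\omega_C$, which induces $\Psi\colon F_0\to F_0\te\omega_C$. These are matrices with entries in $H^0(\omega_C)$ satisfying
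\begin{equation}\label{eq:commute}
\Psi M=M\Phi.
\end{equation}
Suppose the only solutions of \eqref{eq:commute} are the scalar ones $(wI,wI)$ with $w\in H^0(\omega_C)$. Then only scalar $\theta$ annihilate the image, so the family is complete at $M$. This condition on $M$ is open.

\emph{Step 3: Proof of (1).} Choose independent forms $f_1,\dots,f_{b+2}$ such that $f_1,f_2$ have no common zero on $C$. Choose complex $c\times c$ matrices $P,Q$ such that only scalars commute with both, and set
\[
M=\begin{pmatrix}f_1I&\cdots&f_{b-1}I&f_bI+f_{b+1}P+f_{b+2}Q\end{pmatrix}.
\]
Write $\Phi$ in $c\times c$ blocks $\Phi_{ij}$. By independence we may compare the coefficients of each $f_i$ in \eqref{eq:commute}. Those of $f_1,\dots,f_b$ give $\Phi_{ij}=\delta_{ij}\Psi$. Those of $f_{b+1}$ and $f_{b+2}$ then show that $\Psi$ commutes with $P$ and $Q$. So all solutions are scalar, and (1) follows from Step 2.

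\emph{Step 4: The case $c=1$.} Assume $C\notin\Gamma$. Let $\Sigma_c(C)\subset\bA_c$ be the closed cone of matrices that fail to be surjective with ample kernel on $C$. We claim that $\Sigma_1(C)$ has codimension greater than $h$.

Rows $(f_1,\dots,f_b)$ with a common zero on $C$ have codimension at least $b-1>h$, and dependent rows are handled by Step 1. For the remaining rows, comparing coefficients in \eqref{eq:commute} gives $\Phi=\Psi I$. Their kernels thus form a complete family of rank $b-1$ and degree $(b-1)\alpha\deg C$. If $C$ is rational, then $\deg C\geq\ell+1$. The claim follows from Lemma \ref{lem:curves}(1) and \eqref{eq:b}.

\emph{Step 5: Proof of (2).} Embed $\bA_1$ linearly in $\bA_c$ by sending a row to the direct sum of $c$ copies of it. Then $\Sigma_c(C)\cap\bA_1=\Sigma_1(C)$. Every component of $\Sigma_c(C)$ is a cone, so it meets $\bA_1$. Codimension does not increase under a nonempty intersection with a linear subspace. Therefore $\Sigma_c(C)$ has codimension greater than $h$. As $\dim\cH\leq h$, a general $M$ lies in none of the sets $\Sigma_c(C)$ with $C\notin\Gamma$.
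\end{proof}

\section{Ample quotients of nef bundles}\label{sec:quotients}

Gieseker's Lemma says that ampleness of a globally generated bundle can be tested on curves. This fails for nef bundles in general. We show that it holds for suitable general quotients of a nef bundle, and that curves of bounded degree suffice.

\begin{theorem}\label{thm:quotient}
Let $B$ be a nef bundle on $X$ with $B(m_0)$ globally generated, where $m_0\geq0$. Let $U$ be a bundle with $\rk U<\rk B$ and $U^*\te B$ globally generated. Suppose that $\OO_X(-m)^s$ is a direct summand of $U$, and that $D$ is a positive integer with
\[
m\geq2(m_0+D)\qquad\text{and}\qquad smD>2\rk B.
\]
For $k\gg0$, the cokernel $V$ of a general map $\phi\colon U^k\to B^k$ is a vector bundle. It is ample if it is ample on every curve of degree at most $D$.
\end{theorem}

The subvarieties that could obstruct ampleness need not form a bounded family. The next lemma lets us replace them by linear algebra data that do.

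\begin{lemma}\label{lem:hom}
Let $Z$ be a normal projective variety of dimension $n\geq1$. Let $\xi$ be a nef line bundle with $(\xi^n)=0$ and $(\xi^{n-1}\cdot E)>0$ for every prime divisor $E$. If $B$ is a nef bundle on $Z$, then $\dim\Hom(B,\xi)\leq\rk B$.
\end{lemma}

\begin{proof}
We first show that a nonzero map $\bigwedge^jB\to\xi^{\te j}$ does not vanish along a divisor. On a suitable resolution of $Z$, its image is a line bundle $\xi^{\te j}(-E')$ with $E'$ effective. This line bundle is a quotient of a nef bundle, so
\[
0\leq(j\xi-E')\cdot\xi^{n-1}=-E'\cdot\xi^{n-1}.
\]
Hence $E'$ pushes forward to zero on $Z$, as required.

Now take $\lambda_1,\dots,\lambda_j\in\Hom(B,\xi)$ linearly independent over $\CC(Z)$, with $j$ maximal. Then $j\leq\rk B$, and any $\lambda\in\Hom(B,\xi)$ equals $\sum f_i\lambda_i$ with $f_i\in\CC(Z)$. The section $f_i\,\lambda_1\wedge\dots\wedge\lambda_j$ is regular, since it is obtained by putting $\lambda$ in place of $\lambda_i$. By the first paragraph, $f_i$ has no poles, so it is constant.
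\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
For $k\geq d$, Bertini's theorem shows that $V$ is a vector bundle, and it is nef. Put $r=\rk B$, $W=H^0(B(m))$ and $h=\lceil mD/2\rceil$, so that $sh\geq r+1$. The restriction of $\phi$ to $\OO_X(-m)^{sk}$ is a general $k\times sk$ matrix $(\phi_{ij})$ with entries in $W$.

\emph{Step 1: A general matrix.} Consider subspaces $K\subset\CC^a\te W$, where $1\leq a\leq r$, such that for every nonzero $\lambda\in\CC^a$ the map
\[
W\to(\CC^a\te W)/K,\qquad w\mapsto\lambda\te w,
\]
has rank at least $h$. They form an open subset $\cK$ of a finite union of Grassmannians, and $\cK$ does not depend on $k$. Fix $K\in\cK$ and vectors $\lambda_1,\dots,\lambda_k\in\CC^a$, not all zero. The conditions
\begin{equation}\label{eq:relation}
\sum_{i=1}^k\lambda_i\te\phi_{ij}\in K\qquad(1\leq j\leq sk)
\end{equation}
define a linear space of matrices of codimension at least $skh\geq kr+k$. The choices of $K$ and $(\lambda_i)$ depend on at most $\dim\cK+kr$ parameters. So if $k>\dim\cK$, a general $\phi$ satisfies \eqref{eq:relation} for no such choice.

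\emph{Step 2: A minimal obstruction.} Suppose that $V$ is not ample, and let $\xi=\OO_{\PP V}(1)$. By the Nakai--Moishezon criterion, some subvariety of $\PP V$ of positive dimension has $\xi$-degree zero. Choose one of minimal dimension. Let $Z$ be its normalization and $Y$ its image in $X$. Then $V|_Y$ is not ample, and in particular $\dim Y\geq1$.

By minimality, Lemma \ref{lem:hom} applies to $Z$. So $\Hom(B|_Z,\xi)\cong\CC^a$ with $a\leq r$. The tautological quotient $B^k|_Z\to V|_Z\to\xi$ has components $\lambda_1,\dots,\lambda_k\in\CC^a$, not all zero. They satisfy \eqref{eq:relation}, where $K$ is the kernel of the composition map
\[
\Hom(B|_Z,\xi)\te W\to H^0(Z,\xi\te\OO_X(m)).
\]
By Step 1, $K\notin\cK$. Thus there is a nonzero $\lambda\colon B|_Z\to\xi$ with $\dim\lambda(W)<h$.

\emph{Step 3: The obstruction is a curve of low degree.} Choose $\sigma\in H^0(B(m_0))$ with $\lambda(\sigma)\neq0$. Multiplying $\sigma$ by forms shows that the Hilbert function of $Y\subset\PP^N$ satisfies $h_Y(m-m_0)\leq\dim\lambda(W)<h$.

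Suppose $Y$ contains a curve $C$ of degree greater than $D$. A general hyperplane section of $C$ contains $D$ distinct points, so $h_C(i)-h_C(i-1)\geq D$ for $i\geq D$. Then
\[
h_Y(m-m_0)\geq D(m-m_0-D)\geq mD/2,
\]
a contradiction. A variety of dimension at least two contains curves of arbitrarily large degree. Hence $Y$ is a curve of degree at most $D$, and $V$ is not ample on it.
\end{proof}

\section{Cones of Chern characters}\label{sec:cones}

To reach a prescribed character, we need a large supply of bundles $U$. Let $\Lambda$ be the lattice of Chern characters with $c_1\in\QQ L$. Then $\Lambda_\RR=\Lambda\te\RR$ is a graded ring
\[
\Lambda_\RR=\RR\oplus\RR L\oplus\Lambda_\RR^{\geq2},
\]
where the last summand is spanned by the algebraic classes of codimension at least $2$. In this section all bundles have character in $\Lambda$.

Call a bundle $G$ \emph{$m$-positive} if $H^i(G(-m-i))=0$ for all $i>0$. By the theory of Castelnuovo--Mumford regularity \cite[\S1.8]{Laz}, $G(-m)$ is then globally generated, and $H^i(G(j))=0$ for $i>0$ and $j\geq-m-i$. It follows that the quotient of an $m$-positive bundle by an $m$-positive subbundle is $m$-positive. Let $\cC_m\subset\Lambda_\RR$ be the closed convex cone spanned by the characters of $m$-positive bundles.

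Every element of $\Lambda$ has the form $\ch G-a\ch\OO_X(j)$ for some bundle $G$. Also, since $(e^L-1)^{d+1}=0$, the class $\ch G$ is an integer combination of $\ch G(j),\dots,\ch G(j+d)$ for any $j$. Hence $\Lambda$ is generated as a group by the $m$-positive bundles, and also by the ample bundles. The following elementary fact passes from cones to actual bundles.

\begin{lemma}\label{lem:semigroup}
Let $S\subset\Lambda$ be a semigroup that generates $\Lambda$ as a group. Let $\bz$ be an interior point of the closed convex cone spanned by $S$. If $\bz_n\in\Lambda$ and $\bz_n-n\bz$ is bounded, then $\bz_n\in S$ for $n\gg0$.
\end{lemma}

\begin{proof}
Since $\bz$ is interior, it is a finite sum $\sum x_is_i$, where all $x_i>0$ and the $s_i\in S$ generate $\Lambda$. The differences $\bz_n-\sum\lfloor nx_i\rfloor s_i$ range over a finite set. So they are integer combinations of the $s_i$ with bounded coefficients.
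\end{proof}

\begin{lemma}\label{lem:functional}
Let $f$ be a linear form on $\Lambda_\RR$ that is nonnegative on $\cC_m$. If $f(L^i)=0$ for all $i\geq2$, then $f$ vanishes on $\Lambda_\RR^{\geq2}$.
\end{lemma}

\begin{proof}
Suppose not, and let $k\geq2$ be the top degree in which $f$ is nonzero. Let $G$ be an ample bundle of rank $g$, and let $\rho_n=\rk\Sym^nG$. Choose $a>0$ such that $G^*(a)$ is globally generated. By Bertini's theorem, $\Sym^nG$ is a subbundle of $\OO_X(an)^{\rho_n+d}$. For $n\gg0$ both bundles are $m$-positive, and so is their quotient. Thus
\[
0\leq f(\ch\Sym^nG)\leq(\rho_n+d)\bigl(f(1)+anf(L)\bigr)=O(n\rho_n).
\]
Let $s_j(G)$ be the $j$th complete symmetric function of the Chern roots of $G$. Averaging over the Chern roots of $\Sym^nG$ gives
\[
\lim_{n\to\infty}\frac{\ch_j\Sym^nG}{n^j\rho_n}=\frac{(g-1)!}{(g+j-1)!}\,s_j(G).
\]
Since $k\geq2$, we conclude that $f(s_k(G))=0$.

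The same holds for each direct sum $G^t$. The class $s_k(G^t)$ is a polynomial in $t$ with linear coefficient $(k-1)!\ch_kG$, so $f(\ch_kG)=0$. Ample bundles span $\Lambda_\RR$, so this contradicts the choice of $k$.
\end{proof}

\begin{proposition}\label{prop:regularcone}
Suppose $\OO_X(m')$ is $m$-positive, and put $\theta_i=e^{m'L}(e^L-1)^i$. Let $\bz\in\Lambda_\RR$ have positive rank and slope $aL$ with $a>m'$. There is a number $t_0$ such that $\bz+\sum_{i=2}^dt_i\theta_i$ is an interior point of $\cC_m$ whenever all $t_i\geq t_0$.
\end{proposition}

\begin{proof}
First we show that $\theta_i\in\cC_m$ for $2\leq i\leq d$. Apply Theorem \ref{thm:pure} to the sequence $(0,1,\dots,i,t+1,\dots,t+N+1-i)$. Dualize, truncate, twist, and restrict to $X$. The result is an exact sequence of bundles
\[
0\to\OO_X(m')^{\beta_0}\to\OO_X(m'+1)^{\beta_1}\to\dots\to\OO_X(m'+i)^{\beta_i}\to G\to0,
\]
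in which $G$ is $m$-positive. As $t\to\infty$ we have $\beta_j/\beta_0\to\binom ij$ for $j\leq i$, so $\ch(G)/\beta_0\to\theta_i$.

It is now enough to show that the affine space $\bz+\sum_{i\geq2}\RR\theta_i$ meets the interior of $\cC_m$. If it does not, there is a nonzero linear form $f$ that is nonnegative on $\cC_m$, vanishes on $\theta_2,\dots,\theta_d$, and has $f(\bz)\leq0$. These $\theta_i$ have the same span as $L^2,\dots,L^d$, so Lemma \ref{lem:functional} gives
\[
f(\bz)=\rk(\bz)\bigl(f(1)+af(L)\bigr).
\]
But $f(1)+jf(L)\geq0$ for all integers $j\geq m'$, and $f(1)$ and $f(L)$ are not both zero. Hence $f(\bz)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nefcone}
Let $\cN\subset\Lambda_\RR$ be the closed convex cone spanned by the characters of nef bundles. Every $\bz\in\Lambda_\RR$ of positive rank and slope $aL$ with $a>0$ is an interior point of $\cN$.
\end{proposition}

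\begin{proof}
Let $f$ be a nonzero linear form that is nonnegative on $\cN$. For $j\geq2$, Lemma \ref{lem:ggkernel} with $(p,q,b)=(j-1,1,j+1)$ shows that $(j+1)e^L-e^{jL}\in\cN$. Thus
\[
0\leq f(e^{jL})\leq(j+1)f(e^L),
\]
which forces $f(L^i)=0$ for $i\geq2$. Since $\cC_0\subset\cN$, Lemma \ref{lem:functional} shows that $f$ vanishes on $\Lambda_\RR^{\geq2}$. The numbers $f(1)$ and $f(L)$ are nonnegative and not both zero, so $f(\bz)>0$.
\end{proof}

\section{Asymptotic ampleness}\label{sec:asymptotic}

We can now construct ample stable bundles. The parameters $t_i$ below play the role that the discriminant plays on a surface.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $d\geq2$ with a polarization $H$, and let $\nu$ be admissible. There are classes $\eta_2,\dots,\eta_d\in\QQ[\nu]$, with $\eta_i$ equal to a positive multiple of $(-\nu)^i$ plus terms of higher degree, that have the following property.

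For each Chern character $\bv$ of slope $\nu$ there is a number $t_0$ such that, if $\bw$ is a Chern character of positive rank with
\[
\frac{\bw}{\rk\bw}=\frac{\bv}{\rk\bv}-\sum_{i=2}^dt_i\eta_i\qquad\text{and}\qquad t_2,\dots,t_d\geq t_0,
\]
then for all $n\gg0$ there is an ample $\mu_H$-stable bundle of character $n\bw$.
\end{theorem}

Any rational $t_i$ give such a $\bw$ after clearing denominators. In particular, $\nu$ is the slope of an ample $\mu_H$-stable bundle.

\begin{proof}
We build irreducible families of quotients of kernel bundles. Stability is checked on one curve, and ampleness by Theorem \ref{thm:quotient}.

\emph{Step 1: Choice of constants.} Put $\mu=1/\ell$, so that $\nu=\mu L$. Fix a rational number $\alpha$ with $1/(\ell+1)<\alpha<\mu$. Let $C_0$ be a smooth curve of genus at least $2$ that is a complete intersection of divisors in a very ample multiple of $H$. Choose an integer $D$ with
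\[
D\geq\ell,\qquad D\geq\deg C_0,\qquad D(\mu-\alpha)>8.
\]
Take $p,q,b$ from Proposition \ref{prop:kernel}. Lemma \ref{lem:ggkernel} gives $c_0$ and a globally generated kernel $B_0$, say of rank $r_0$. Choose $m_0\geq0$ with $H^1(B_0(m_0))=0$.

Next choose $m_1\geq0$ such that every $m_1$-positive bundle $G$ satisfies
\begin{equation}\label{eq:vanishing}
H^1(G\te B_0)=0\quad\text{and}\quad H^1(G\te B_0\te I_C)=0\ \text{ for all }C\in\Gamma\cup\{C_0\}.
\end{equation}
For this, resolve $B_0$ and each $B_0\te I_C$ by sums of line bundles $\OO_X(-j)$, and let $m_1$ bound the $j$ that occur in the first $d$ terms. Finally choose $m'$ such that $\OO_X(m')$ is $m_1$-positive, and choose $m>m'$ with $m\geq2(m_0+D)$. Set
\[
\eta_i=e^{-m'L}(e^{-L}-1)^i.
\]

\emph{Step 2: The families $T(k,U)$.} Let $k\geq1$, and let $U$ be a bundle whose dual is $m_1$-positive. Assume that $k\ch B_0-\ch U$ has rank at least $d$ and slope $\nu$. The bundle $B_0^k$ is the kernel of a matrix in $\bA_{kc_0}$. Vanishing of $H^1$ is an open condition, and so is global generation when $H^1$ vanishes. Hence for general $M\in\bA_{kc_0}$, the bundles $B_M(m_0)$ and $U^*\te B_M$ are globally generated, and \eqref{eq:vanishing} holds with $U^*\te B_M$ in place of $G\te B_0$. For very general $M$, the bundle $B_M$ is nef.

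Let $T(k,U)$ be the set of pairs $(M,\phi)$ such that $M\in\bA_{kc_0}$ is surjective on $X$, $H^1(U^*\te B_M)=0$, and $\phi\colon U\to B_M$ is injective on every fiber. It is a nonempty open subset of a vector bundle over an open subset of $\bA_{kc_0}$, so it is smooth and irreducible. Its \emph{members} are the bundles $V=\coker\phi$.

\emph{Step 3: The general member is stable, and ample on the curves in $\Gamma$.} Fix $C\in\Gamma\cup\{C_0\}$. We claim that the family $V|_C$ is complete at a general point $(M,\phi)$.

Let $V_\epsilon$ be a first order deformation of $V|_C$ with constant determinant. Since $H^2$ vanishes on $C$, the extension $B_M|_C$ of $V|_C$ by $U|_C$ lifts to an extension
\[
0\to U|_C\te\CC[\epsilon]\to B_\epsilon\to V_\epsilon\to0.
\]
The deformation $B_\epsilon$ has constant determinant. By Proposition \ref{prop:kernel}(1), it is induced by a first order deformation $M_\epsilon$ of $M$. As $H^1(U^*\te B_M)=0$, the map $\phi$ extends to a map $\phi_\epsilon$ into $\ker M_\epsilon$. On $C$, this differs from the displayed inclusion by $\epsilon\psi$ for some $\psi\in H^0(C,U^*\te B_M)$. Since $H^1(U^*\te B_M\te I_C)=0$, we can lift $\psi$ to $X$ and correct $\phi_\epsilon$. Then $(M_\epsilon,\phi_\epsilon)$ induces $V_\epsilon$, which proves the claim.

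By Lemma \ref{lem:curves}(2), the general member is stable on $C_0$, hence $\mu_H$-stable. On each of the finitely many curves in $\Gamma$ its degree equals its rank, so it is ample there by Lemma \ref{lem:curves}(1).

\emph{Step 4: Ampleness.} Suppose in addition that $U$ has a direct summand $\OO_X(-m)^s$ with $smD>2kr_0$. We claim that the general member of $T(ak,U^a)$ is ample for all $a\gg0$.

Take a very general $(M,\phi)\in T(k,U)$, and let $V$ be the cokernel of a general map $U^a\to B_M^a$. The cokernel of $\phi^{\oplus a}$ is ample on the curves in $\Gamma$, so $V$ is too. On every other curve of degree at most $D$, the bundle $B_M$ is ample by Proposition \ref{prop:kernel}(2), and hence so is $V$. Theorem \ref{thm:quotient} shows that $V$ is ample for $a\gg0$. The claim follows from openness of ampleness.

\emph{Step 5: Matching the character.} Define positive rational numbers $x,y$ by
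\[
x-2y=1,\qquad x\alpha+2ym=\mu.
\]
Then $x(\mu-\alpha)=2y(m+\mu)\leq4ym$, so $ymD>2x$. Let ${}^\vee$ be the involution of $\Lambda_\RR$ induced by duality, and define $\bz$ by
\[
\bz^\vee=\frac{x}{r_0}\ch B_0-ye^{-mL}-\frac{\bv}{\rk\bv}.
\]
The class $\bz$ has rank $y$ and slope $mL$. Let $t_0$ be the number given by Proposition \ref{prop:regularcone} for $\bz$ and the cone $\cC_{m_1}$.

Let $\bw$ be as in the statement, of rank $r$. Then $\bz'=\bz+\sum t_i\theta_i$ is an interior point of $\cC_{m_1}$. Since $\theta_i^\vee=\eta_i$, we have
\[
\frac{\bw}{r}=\frac{x}{r_0}\ch B_0-ye^{-mL}-(\bz')^\vee.
\]
Put $k_n=\lfloor nrx/r_0\rfloor$ and $s_n=\lceil nry\rceil$, and define $\bz_n\in\Lambda$ by
\[
n\bw=k_n\ch B_0-s_ne^{-mL}-\bz_n^\vee.
\]
The difference $\bz_n-nr\bz'$ is bounded. By Lemma \ref{lem:semigroup}, for $n\gg0$ there is an $m_1$-positive bundle $G_n$ of character $\bz_n$. Set $U_n=\OO_X(-m)^{s_n}\oplus G_n^*$. The members of $T(k_n,U_n)$ have character $n\bw$. Moreover $s_nmD>2k_nr_0$, so Step 4 applies to this family.

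\emph{Step 6: All large multiples.} Fix a large $j$. Every $n\gg0$ can be written as $aj+a'(j+1)$ with $a$ and $a'$ as large as Step 4 requires. Put $U=U_j^a\oplus U_{j+1}^{a'}$. Take general members of $T(ak_j,U_j^a)$ and $T(a'k_{j+1},U_{j+1}^{a'})$. They are ample, and both of their matrices satisfy $H^1(U^*\te B_M)=0$ by \eqref{eq:vanishing} and semicontinuity. Their direct sum is therefore an ample member of $T(ak_j+a'k_{j+1},U)$. The general member of this family has character $n\bw$, is ample by openness, and is $\mu_H$-stable by Step 3.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $X$ be a smooth projective surface with any polarization $H$, and let $\nu$ be a rational divisor class. The following are equivalent.
\begin{enumerate}
\item The class $\nu$ is admissible.
\item There is a number $\Delta_0$ such that if $\nu(\bv)=\nu$ and $\Delta(\bv)\geq\Delta_0$, then for all $n\gg0$ there is an ample $\mu_H$-stable bundle of character $n\bv$.
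\item There is an ample bundle of slope $\nu$ and nonzero discriminant.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and apply Theorem \ref{thm:main} to $\bv_0=\ch(\OO_X(1)\oplus\OO_X^{\ell-1})$. Here $\eta_2=L^2$. Any character $\bv$ of slope $\nu$ satisfies $\bv/\rk\bv=\bv_0/\rk\bv_0-t\eta_2$, where $\Delta(\bv)=\Delta(\bv_0)+tL^2$. So (2) holds with $\Delta_0=\Delta(\bv_0)+t_0L^2$.

There are characters of slope $\nu$ with arbitrarily large discriminant, so (2) implies (3). Proposition \ref{prop:obstruction} shows that (3) implies (1).
\end{proof}

\begin{theorem}\label{thm:allcharacters}
Let $\bv$ be a Chern character of positive rank on a smooth projective variety $X$ of dimension at least $2$. Suppose that $\nu(\bv)$ is ample and that $\nu(\bv)\cdot C>1$ for every rational curve $C$. Then for all $n\gg0$ there is an ample bundle of character $n\bv$.
\end{theorem}

\begin{proof}
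Take $\nu=\nu(\bv)$ and $L=\ell\nu$ as before. Every rational curve has degree at least $\ell+1$, so $\nu'=L/(\ell+\frac12)$ is admissible. Theorem \ref{thm:main} gives an ample bundle $A$ of slope $\nu'$. Its character is a unit in $\Lambda_\RR$.

The class $\bv/\ch A$ has positive rank and slope $\nu-\nu'$, so it is an interior point of $\cN$ by Proposition \ref{prop:nefcone}. Multiplication by $\ch A$ is a linear automorphism that carries $\cN$ into the closed cone spanned by ample bundles. Hence $\bv$ is an interior point of that cone. Now apply Lemma \ref{lem:semigroup} to the semigroup of characters of ample bundles in $\Lambda$.
\end{proof}

\begin{remark}
Admissibility alone is not enough in Theorem \ref{thm:allcharacters}. Let $X$ be a K3 surface with $\Pic X=\Z H$. The system $|H|$ contains a rational curve $C$ \cite{MM}, and $\nu=H/H^2$ is admissible because $X$ is not uniruled. An ample bundle of slope $\nu$ pulls back to $\OO(1)^r$ on $\widetilde C$, so it is $\mu_H$-semistable. Bogomolov's inequality then rules out all characters with $\Delta<0$.
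\end{remark}

\end{document}
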